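\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\tI}{{\widetilde I}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Leading Gromov--Witten invariants of local $\mathbb P^2$]
{A short proof of the structural formula for leading\\ Gromov--Witten invariants of local $\mathbb P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of Wang--Yang's structural formula for the leading terms
of the Gromov--Witten partition function of local $\mathbb P^2$.
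We expand the topological vertices as determinants and cancel terms by a sign-reversing involution.
What remains is a count of lattice points in a triangle.
The argument works at every level of truncation,
so it also proves the general formula conjectured by Wang and Yang.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

Let $K_d^g$ be the Gromov--Witten invariant of local $\bP^2$ in genus $g$ and degree $d$.
Put $q=e^{i\lambda}$, and define $I(d)$ by:
\begin{equation*}
\sum_{d\geq 0} I(d)\,t^d=\exp\Big(\sum_{g\geq 0}\sum_{d\geq 1}K_d^g\,\lambda^{2g-2}t^d\Big).
\end{equation*}
The topological vertex \cite{akmv,lllz,moop} expresses $I(d)$ as a sum of rational functions of $q$,
indexed by triples of partitions of total size $d$.
We expand these functions in decreasing powers of $q$.
The leading coefficients govern the Gopakumar--Vafa invariants whose genus is close to the maximum.

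Guo and Zhou \cite{gz} found a closed formula for about $2d$ leading coefficients of $I(d)$,
and Guo and Wu \cite{gw} applied their work to the Betti numbers of moduli spaces of one-dimensional sheaves on $\bP^2$.
The main theorem of Wang and Yang \cite[Theorem 1.2]{wy} gives $3d$ leading coefficients in terms of $I(1)$ and $I(2)$.
From it they deduce a formula for the leading Gopakumar--Vafa invariants,
and then the conjecture of Guo--Wu--Moreira on Betti numbers.
They also conjecture a formula for $k(d+3-k)$ leading coefficients for every $k$, see \cite[\S 1.2]{wy}.

The proof in \cite{wy}, which extends the method of \cite{gz}, is the only one we know of.
It sorts the triples of partitions by the number $\Delta$ of boxes below their first rows.
The shapes with $\Delta\leq 2$ are then treated one at a time,
by explicit formulas for the vertices and long computations with $q$-series \cite[\S\S 7--9]{wy}.
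Wall-crossing gives a different relation among the degrees:
Toda \cite{to} obtained a recursion for the stable pair invariants of local $\bP^2$
whose coefficients involve generalized Donaldson--Thomas invariants.
We use no result from these papers.

\subsection{Description of main results}

We work with the variable $y=q^{-1}$, and denote:
\begin{equation*}
\tI(d)=(-1)^d q^{-\half d(d-3)}I(d),\qquad
[m]_y!=\prod_{i=1}^m(1-y^i),\qquad
E=\sum_{i\geq 1}\frac{y^i}{(1-y^i)^2}=\sum_{j\geq 1}\frac{jy^j}{1-y^j},
\end{equation*}
where $m=\infty$ is allowed. As in \cite{wy}, let
\begin{equation*}
J_a(d)=\binom{d+2-a}{2}+3a-3E.
\end{equation*}
Two Laurent series are congruent modulo $y^L$ if their coefficients of $y^i$ agree for all $i<L$.

\begin{Theorem}[=Theorem \ref{thm-main}]
\label{thm-intro}
For $d\geq 0$ and $1\leq k\leq d+2$, one has:
\begin{equation}
\label{eq-main}
\tI(d)\equiv\frac{1}{([\infty]_y!)^3}\sum_{a=0}^{k-1}y^{a(d+3-a)}J_a(d)\,\tI(a)
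\pmod{y^{k(d+3-k)}}.
\end{equation}
\end{Theorem}

This is the formula conjectured by Wang and Yang. The case $k=3$ is their main theorem:

\begin{Corollary}[{\cite[Theorem 1.2]{wy}}]
\label{cor-wy}
For $d\geq 4$, the series $I(d)$ and
\begin{equation*}
\frac{(-1)^d q^{\half d(d-3)}}{\prod_{i\geq 1}(1-q^{-i})^3}
\Big(J_0(d)-q^{-d-1}I(1)J_1(d)+q^{-2d-1}I(2)J_2(d)\Big)
\end{equation*}
have the same coefficient of $q^m$ for every $m\geq \half d(d-3)-3d+1$. Here
\begin{equation}
\label{eq-I12}
I(1)=-\frac{3q^{-1}}{(1-q^{-1})^2},\qquad\qquad
I(2)=\frac{3q^{-1}(2+q^{-1}+q^{-3}+2q^{-4})}{(1-q^{-1})^2(1-q^{-2})^2}.
\end{equation}
\end{Corollary}

The idea of the proof is as follows.
In $N$ variables each vertex is a determinant,
so $\tI(d)$ becomes a signed sum over ways of arranging $3N$ nonnegative integers in cycles.
Every leading term contains three consecutive integers with a large sum,
and deleting them leaves a term of $\tI(a)$ with $a<k$.
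The factor $J_a(d)$ is a signed, weighted count of the ways to put them back.
The factor $([\infty]_y!)^{-3}$ comes from a ratio of Vandermonde determinants.

The individual tools are classical.
The determinant is the $U(N)$ Chern--Simons $S$-matrix, from which the two-legged vertex arose \cite{amv}.
The involution is the exchange of paths familiar from Gessel--Viennot \cite{gv}.
Lemma \ref{lem-order} uses the majorization argument of \cite{hlp},
and the sign in \eqref{eq-eps} is the one used for indefinite theta series \cite{gza,zw}.

\subsection{Plan of the paper}

In \S\ref{sec-pre} we state the two known formulas from which we start.
In \S\ref{sec-finite} we expand the vertices and estimate the degrees of the resulting terms.
In \S\ref{sec-leading} we deduce Theorem \ref{thm-intro} by computing one sum in two ways.
The two computations are carried out in \S\ref{sec-partI} and \S\ref{sec-partII}.

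\section{Preliminaries}
\label{sec-pre}

\subsection{Partitions and Schur functions}

For a partition $\mu=(\mu_1,\mu_2,\dots)$, padded with zeros, denote:
\begin{equation*}
|\mu|=\sum_r\mu_r,\qquad
\kappa_\mu=\sum_r\mu_r(\mu_r-2r+1),\qquad
q^{\mu+\rho}=\big(q^{\mu_r-r+\half}\big)_{r\geq 1}.
\end{equation*}
The Schur function $s_\mu$ is homogeneous of degree $|\mu|$.
If $\mu$ has at most $N$ parts, then (see \cite[\S I.3]{mac}):
\begin{equation}
\label{eq-schur}
s_\mu(z_1,\dots,z_N)=
\frac{\det\big(z_i^{\mu_r+N-r}\big)_{1\leq i,r\leq N}}{\det\big(z_i^{N-r}\big)_{1\leq i,r\leq N}}.
\end{equation}

\subsection{Gromov--Witten invariants of local $\bP^2$}

The two-legged topological vertex is $W_{\mu,\nu}=s_\mu(q^\rho)\,s_\nu(q^{\mu+\rho})$.
Our only geometric input is the gluing formula (see \cite{amv,akmv,zhou,lllz}),
which is also the starting point of \cite{gz,wy}:
\begin{equation}
\label{eq-vertex}
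I(d)=(-1)^d\sum_{|\mu^1|+|\mu^2|+|\mu^3|=d}
q^{\half(\kappa_{\mu^1}+\kappa_{\mu^2}+\kappa_{\mu^3})}\,
W_{\mu^1,\mu^2}W_{\mu^2,\mu^3}W_{\mu^3,\mu^1}.
\end{equation}
For example, $W_{\mu,\emptyset}=W_{\emptyset,\mu}$ equals $y^{1/2}/(1-y)$, $y/[2]_y!$, $y^2/[2]_y!$
for $\mu=(1),(2),(1,1)$ respectively, and $W_{(1),(1)}=(1-y+y^2)/(1-y)^2$. Substituting these into
\begin{equation*}
I(1)=-3W_{(1),\emptyset}^2,\qquad\qquad
I(2)=3\big(qW_{(2),\emptyset}^2+q^{-1}W_{(1,1),\emptyset}^2+W_{(1),\emptyset}^2W_{(1),(1)}\big)
\end{equation*}
gives \eqref{eq-I12}.

\section{The Topological Vertex in Finitely Many Variables}
\label{sec-finite}

In this section we rewrite \eqref{eq-vertex} in terms of signed monomials, and bound their exponents.

\subsection{Expansion into configurations}

Let $V=V_1\sqcup V_2\sqcup V_3$, where each $V_i$ is a copy of $\{1,\dots,N\}$.
The elements of $V_i$ are the \emph{points of color $i$}, and colors are read modulo $3$.
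A \emph{configuration of size $N$} is a pair $C=(x,\sigma)$,
where $x$ gives each point $p$ a \emph{label} $x_p\in\bZ_{\geq 0}$,
and $\sigma$ is a permutation of $V$ with $\sigma(V_i)=V_{i+1}$.
We picture $\sigma$ by its \emph{arrows} $p\to\sigma(p)$.
They form cycles whose lengths are multiples of $3$.

The \emph{degree} $d$ of $C$ is defined by $\sum_p x_p=3\binom N2+d$. Denote:
\begin{align*}
Q(C)&=\sum_{p\in V}\Big(\half x_p^2+x_px_{\sigma(p)}\Big), &
\ord(C)&=\half(3N-3+d)^2+\half\sum_{i=0}^{N-2}(3i)^2-Q(C),\\
\sgn(C)&=(-1)^{N-\#\{\text{cycles of }\sigma\}}, &
\wt(C)&=\sgn(C)\,y^{\ord(C)}.
\end{align*}
We call the integer $\ord(C)$ the \emph{order} of $C$.
Note that $\sgn(C)$ is the sign of $\sigma^3|_{V_1}$,
that is, the product of the signs of the three bijections $V_i\to V_{i+1}$.

Two distinct points with the same color and the same label are \emph{twins}.
A configuration without twins is \emph{strict}.
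In a strict configuration, any $m$ labels of one color add up to at least $\binom m2$.
Hence its degree $d$ is nonnegative, and:
\begin{equation}
\label{eq-three}
\text{any three labels of distinct colors add up to at most } 3(N-1)+d.
\end{equation}
Define:
\begin{equation*}
Z_N(d)=\frac{1}{N!^3}\sum_{\substack{C\text{ strict, of size }N\\ \text{and degree }d}}\wt(C),
\qquad\qquad
\Pi_N=\prod_{i=1}^{N-1}[i]_y!.
\end{equation*}

\begin{Proposition}
\label{prop-limit}
In the $y$-adic topology one has $\tI(d)=\lim_{N\to\infty}Z_N(d)/\Pi_N^3$.
\end{Proposition}

\begin{proof}
Let $N\geq d$. Keep only the first $N$ variables in both Schur functions in $W_{\mu,\nu}$, and call the result $W^N_{\mu,\nu}$.
It tends to $W_{\mu,\nu}$ as $N\to\infty$.
Put $D_{\mu,\nu}=\det\big(q^{(\mu_r+N-r)(\nu_s+N-s)}\big)_{1\leq r,s\leq N}$ and $c=\sum_{i=0}^{N-1}i^2$.
By \eqref{eq-schur} and Vandermonde's formula,
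\begin{equation*}
W^N_{\mu,\nu}=q^{(\half-N)(|\mu|+|\nu|)}\frac{D_{\mu,\nu}}{D_{\emptyset,\emptyset}},
\qquad\qquad
D_{\emptyset,\emptyset}=\prod_{0\leq r<s<N}(q^s-q^r)=q^c\,\Pi_N.
\end{equation*}
Moreover, $\kappa_\mu=\sum_{r=1}^N(\mu_r+N-r)^2-c-(2N-1)|\mu|$.

Given $(\mu^1,\mu^2,\mu^3)$, label the $r$-th point of $V_i$ by $\mu^i_r+N-r$.
Up to the $N!^3$ renumberings of the points, this produces every strict labeling of degree $d$ exactly once.
Now replace $W$ by $W^N$ in \eqref{eq-vertex}, multiply by $(-1)^dq^{-\half d(d-3)}$, and expand the three determinants.
The terms are indexed by the permutations $\sigma$, and the term of $C=(x,\sigma)$ is
\begin{equation*}
\Pi_N^{-3}\,\sgn(C)\,q^{Q(C)-\half d^2-3(N-1)d-\frac92 c}=\Pi_N^{-3}\wt(C). \qedhere
\end{equation*}
\end{proof}

\subsection{Deleting a window}

A \emph{window} of $C$ is a set $w$ of three consecutive points $p_1\to p_2\to p_3$.
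We say that it is centered at $p_2$.
Write $x_1,x_2,x_3$ for its labels, and $n=n(w)=x_1+x_2+x_3$ for its \emph{sum}.
A $3$-cycle counts as a single window, centered at each of its points, and is called \emph{closed}.
All other windows are \emph{open}. Around an open window the labels read
\begin{equation*}
u\to x_1\to x_2\to x_3\to v,
\end{equation*}
where $v$ has the color of $x_1$ and $u$ has the color of $x_3$. In this case we denote:
\begin{equation*}
j=x_1-v,\qquad\qquad l=x_3-u.
\end{equation*}
Thus the next window has sum $n-j$, and the previous one has sum $n-l$.
For a closed window we put $j=l=0$.

Let $C\setminus w$ be the configuration of size $N-1$ obtained by deleting $w$,
adding the arrow $u\to v$ if $w$ is open, and renumbering the remaining points in order.
Its sign is $\sgn(C)$ if $w$ is closed, and $-\sgn(C)$ if $w$ is open.

\begin{Lemma}
\label{lem-delete}
One has:
\begin{equation}
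\label{eq-Q}
Q(C)=Q(C\setminus w)+\half n^2-jl.
\end{equation}
If $N\geq 2$, and $C$, $C\setminus w$ have degrees $d$, $a$ respectively, then $n=3(N-1)+d-a$ and
\begin{equation}
\label{eq-ord}
\ord(C)=\ord(C\setminus w)+a(d+3-a)+jl.
\end{equation}
\end{Lemma}

\begin{proof}
A $3$-cycle contributes $\half n^2$ to $Q$. For an open window,
\begin{equation*}
Q(C)-Q(C\setminus w)=\half n^2-x_1x_3+ux_1+x_3v-uv=\half n^2-jl.
\end{equation*}
The value of $n$ follows from the definition of the degree.
Then \eqref{eq-ord} follows from \eqref{eq-Q} and the identity
$(3N-3+d)^2+(3N-6)^2-(3N-6+a)^2-n^2=2a(d+3-a)$.
\end{proof}

\subsection{Degree estimate}

\begin{Lemma}
\label{lem-order}
Let $C$ be a strict configuration of size $N\geq 2$ and degree $d$, and let $0\leq 2k\leq d+3$.
If every window of $C$ has sum at most $3(N-1)+d-k$, then
\begin{equation*}
\ord(C)\geq k(d+3-k).
\end{equation*}
In particular, by \eqref{eq-three} and the case $k=0$, one always has $\ord(C)\geq 0$.
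\end{Lemma}

\begin{proof}
Delete a window of largest sum $n_1$.
For this window $j,l\geq 0$, so if it is open then $v\leq x_1$ and $u\leq x_3$.
A window created by the deletion has labels $(u',u,v)$ or $(u,v,v')$.
Its sum is at most that of the window $(u',u,x_1)$ or $(x_3,v,v')$ of $C$, and hence at most $n_1$.
Repeating this step, we get sums $n_1\geq n_2\geq\dots\geq n_N$, and $Q(C)\leq\half\sum_i n_i^2$ by \eqref{eq-Q}.

Compare these sums with the sequence
\begin{equation*}
m_1=3(N-1)+d-k,\qquad m_2=3(N-2)+k,\qquad m_i=3(N-i)\quad(3\leq i\leq N),
\end{equation*}
which is non-increasing because $2k\leq d+3$.
Put $\delta_r=\sum_{i\leq r}(m_i-n_i)$.
Then $\delta_N=0$, and $\delta_1\geq 0$ by hypothesis.
For $r\geq 2$, the number $\delta_r$ is the degree of the strict configuration left after $r$ deletions, so $\delta_r\geq 0$.
Summation by parts gives:
\begin{equation*}
\sum_{i=1}^N(m_i^2-n_i^2)=\sum_{r=1}^{N-1}\delta_r\,(m_r-m_{r+1}+n_r-n_{r+1})\geq 0.
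\end{equation*}
Therefore $2\ord(C)\geq(3N-3+d)^2+(3N-6)^2-m_1^2-m_2^2=2k(d+3-k)$.
\end{proof}

\section{Leading Terms of Gromov--Witten Invariants of Local $\bP^2$}
\label{sec-leading}

In this section we introduce a sum over configurations with a marked window, and derive the theorem from two evaluations of it.

\subsection{A signed count of large windows}

Fix $d\geq 0$ and $k\geq 1$ with $2k\leq d+3$, and put $L=k(d+3-k)$.
Choose an integer $M\geq L+k$, and denote:
\begin{equation*}
N=M+1,\qquad\qquad h=3M+d-k.
\end{equation*}
Let $C$ be a configuration of size $N$ and degree $d$.
A window $w$ of $C$ is \emph{large} if $n(w)>h$, or equivalently if $C\setminus w$ has degree less than $k$.
We attach to each window the number
\begin{equation}
\label{eq-eps}
\epsilon(w)=
\begin{cases}
1, & \text{if $w$ is closed;}\\
\one_{j>0}-\one_{l<0}, & \text{if $w$ is open,}
\end{cases}
\end{equation}
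where $\one$ is the indicator function.
Along a cycle, $\epsilon$ is $1$ at a strict local maximum of the window sums and $-1$ at a strict local minimum.
Note that $\epsilon(w)\neq 0$ implies $jl\geq 0$. Now define:
\begin{equation}
\label{eq-S}
S=\frac{1}{N!^3}\sum_{(C,w)}\epsilon(w)\wt(C).
\end{equation}
Here $C$ runs over all configurations of size $N$ and degree $d$, strict or not,
and $w$ runs over the large windows of $C$ for which $C\setminus w$ is strict.
The next two propositions are proved in \S\ref{sec-partI} and \S\ref{sec-partII} respectively.

\begin{Proposition}
\label{prop-A}
One has $S\equiv Z_N(d)\pmod{y^L}$.
\end{Proposition}

\begin{Proposition}
\label{prop-B}
One has $S\equiv\sum_{a=0}^{k-1}y^{a(d+3-a)}J_a(d)\,Z_M(a)\pmod{y^L}$.
\end{Proposition}

\subsection{Explicit formula for leading terms of $I(d)$}

\begin{Theorem}
\label{thm-main}
The congruence \eqref{eq-main} holds for all $d\geq 0$ and $1\leq k\leq d+2$.
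\end{Theorem}

\begin{proof}
First let $2k\leq d+3$. Equate the two expressions for $S$,
and divide by $\Pi_N^3=([M]_y!)^3\,\Pi_M^3$, which is a unit in $\bZ[[y]]$:
\begin{equation*}
\frac{Z_N(d)}{\Pi_N^3}\equiv\frac{1}{([M]_y!)^3}\sum_{a=0}^{k-1}y^{a(d+3-a)}J_a(d)\,\frac{Z_M(a)}{\Pi_M^3}
\pmod{y^L}.
\end{equation*}
By Proposition \ref{prop-limit}, the limit $M\to\infty$ is \eqref{eq-main}.

If $2k>d+3$, apply this result to $k'=d+3-k$, which has the same modulus.
The additional terms, with $k'\leq a<k$, are congruent to zero.
Indeed $a(d+3-a)\geq k(d+3-k)$ for these $a$,
and $\tI(a)$ is a power series by Proposition \ref{prop-limit} and Lemma \ref{lem-order}.
\end{proof}

For $k=3$ the modulus is $y^{3d}$. Since $\tI(0)=1$, $\tI(1)=-qI(1)$ and $\tI(2)=qI(2)$,
we obtain Corollary \ref{cor-wy}.

\section{Proof of Theorem \ref{thm-main} --- Part I: Cancellation}
\label{sec-partI}

In this section we prove Proposition \ref{prop-A}.

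\subsection{Swapping twins}

To \emph{swap} two twins $p,p'$ is to exchange their outgoing arrows, that is, to replace $\sigma$ by $\sigma\circ(p\ p')$.
A swap preserves the order and reverses the sign.
Every point other than $p,p'$ keeps its successor, and keeps the label of its predecessor.
Two configurations are \emph{equivalent} if they are related by a sequence of swaps.

A configuration of size $N$, degree $d$ and order less than $L$ is \emph{good}
if it is equivalent to a configuration $C_0$ having a large window $w_0$ such that $jl\geq 0$ and $C_0\setminus w_0$ is strict.

\begin{Lemma}
\label{lem-one}
If $C$ is good, then $\sum_w\epsilon(w)=1$, where $w$ runs over all large windows of $C$.
\end{Lemma}

\begin{proof}
We show that the large windows are consecutive, so that the sum telescopes.
Let $C_0$ and $w_0=\{p_1,p_2,p_3\}$ be as in the definition, and let $x_i,u,v,j,l$ refer to $w_0$ in $C_0$.
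Let $a<k$ be the degree of $C_0\setminus w_0$, and denote:
\begin{equation*}
\alpha=k-a,\qquad\qquad \beta=d+3-k-a.
\end{equation*}
Then $1\leq\alpha\leq\beta$ and $n(w_0)=h+\alpha$.
Since $\ord(C_0\setminus w_0)\geq 0$, equation \eqref{eq-ord} gives:
\begin{equation}
\label{eq-jl}
jl<L-a(d+3-a)=\alpha\beta.
\end{equation}

Call a point \emph{new} if it lies in $w_0$ and has no twin, and \emph{old} otherwise.
Every old point has the color and label of a point of $C_0\setminus w_0$. So by \eqref{eq-three},
\begin{equation}
\label{eq-old}
\text{three old points of distinct colors have label sum at most } 3(M-1)+a=h-\beta.
\end{equation}
A new point is never swapped.
Its successor, and the sum of the window centered at it, are therefore the same in all configurations equivalent to $C_0$.

We claim that there is a set $H$ of consecutive new points such that, in every configuration equivalent to $C_0$:
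\begin{itemize}
\item[(i)] each window centered at a point of $H$ is large;
\item[(ii)] no window disjoint from $H$ is large.
\end{itemize}

\emph{Case 1): $w_0$ is closed.}
Let $H$ consist of all new points.
The windows in (i) have sum $h+\alpha$, and (ii) follows from \eqref{eq-old}.

\emph{Case 2): $w_0$ is open and $\min(j,l)<\alpha$.}
Suppose $j<\alpha$, and let $H$ consist of the new points among $p_2,p_3$.
The windows in (i) have sum $h+\alpha$ or $h+\alpha-j$, so they are large.
The only new point that a window disjoint from $H$ can contain is $p_1$.
Its label is $v+j$, where $v$ is the label of an old point of the same color.
By \eqref{eq-old}, such a window has sum at most $h-\beta+\max(j,0)<h$.
If instead $l<\alpha$, exchange the roles of $(p_1,v,j)$ and $(p_3,u,l)$.

\emph{Case 3): $w_0$ is open and $j,l\geq\alpha$.}
By \eqref{eq-jl} we have $j,l<\beta$.
Also $(j-\alpha)(l-\alpha)\geq 0$ gives $\alpha(j+l)\leq\alpha^2+jl$, so $j+l<\alpha+\beta$. Hence
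\begin{equation*}
u+x_2+v=h+\alpha-j-l>h-\beta,
\end{equation*}
and $p_2$ is new by \eqref{eq-old}. Take $H=\{p_2\}$, so that (i) holds.
If $p_1$ and $p_3$ are both new, then $\sigma(p_1)=p_2$ and $\sigma(p_3)\neq p_1$,
so a window containing both of them contains $p_2$.
Thus a window disjoint from $H$ has at most one new point.
As in Case 2), its sum is at most $h-\beta+\max(j,l)<h$. This proves the claim.

The set $H$ is nonempty, by (ii) applied to $w_0$ in $C_0$.
By (i) and (ii), the large windows of $C$ are those centered in $H$,
together with possibly those centered just before and just after $H$.
If $H$ lies in a $3$-cycle of $C$, this cycle is the only large window, and we are done.
Otherwise the cycle has length at least $6$, and the large windows are consecutive open windows $w_1,\dots,w_r$ with $1\leq r\leq 5$.
Let $n_1,\dots,n_r>h$ be their sums, and let $n_0,n_{r+1}\leq h$ be the sums of the windows just before and after them. Then
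\begin{equation*}
\sum_{i=1}^r\epsilon(w_i)=\sum_{i=1}^r\big(\one_{n_i>n_{i+1}}-\one_{n_{i-1}>n_i}\big)
=\one_{n_r>n_{r+1}}-\one_{n_0>n_1}=1. \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{prop-A}}

Every strict configuration of size $N$, degree $d$ and order less than $L$ is good.
Indeed, a window of largest sum has $j,l\geq 0$, and it is large by Lemma \ref{lem-order}.
Fix an ordering of the pairs of points.
The weights of the good configurations that are not strict cancel in pairs, by swapping the first pair of twins.
Together with Lemma \ref{lem-one}, this gives:
\begin{equation*}
N!^3\,Z_N(d)\equiv\sum_{C\text{ good}}\wt(C)=\sum_{C\text{ good}}\ \sum_{w\text{ large}}\epsilon(w)\wt(C)\pmod{y^L}.
\end{equation*}
If $C\setminus w$ is not strict, swap the first pair of twins outside $w$.
The configuration stays good, and $w$ stays a window with the same $n(w)$ and $\epsilon(w)$.
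So these terms also cancel in pairs.
The remaining terms are terms of \eqref{eq-S} of order less than $L$.
Conversely, in every nonzero term of \eqref{eq-S} of order less than $L$ the configuration is good,
because $\epsilon(w)\neq 0$ implies $jl\geq 0$. Hence $Z_N(d)\equiv S$. \qed

\section{Proof of Theorem \ref{thm-main} --- Part II: Inserting a Window}
\label{sec-partII}

In this section we prove Proposition \ref{prop-B}. All congruences are modulo $y^L$.

\subsection{A sum over a triangle}

A pair $(C,w)$ in \eqref{eq-S} is specified by the following choices:
\begin{itemize}
\item[1)] the strict configuration $C'=C\setminus w$, of size $M$ and degree $a$, where $0\leq a<k$;
\item[2)] the positions of the three points of $w$ in $V_1,V_2,V_3$, in $N^3$ ways;
\item[3)] whether $w$ is a separate $3$-cycle, and if not, the arrow of $C'$ into which it is inserted;
\item[4)] labels $x_1,x_2,x_3\geq 0$ with sum $n=3M+d-a$.
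\end{itemize}
By \eqref{eq-ord}, and since inserting an open window reverses the sign, we get:
\begin{equation}
\label{eq-insert}
S=\sum_{a=0}^{k-1}\frac{y^{a(d+3-a)}}{M!^3}\sum_{C'}\wt(C')
\bigg(\binom{n+2}{2}-\sum_{u\to v}\theta(u,v)\bigg).
\end{equation}
The innermost sum runs over the $3M$ arrows of $C'$, with labels $u$ and $v$ at their ends, and
\begin{equation*}
\theta(u,v)=\sum_{\substack{j\geq -v,\ l\geq -u\\ j+l\leq n-u-v}}\big(\one_{j>0}-\one_{l<0}\big)\,y^{jl}.
\end{equation*}
As $\ord(C')\geq 0$, we only need $\theta(u,v)$ modulo $y^L$.

The labels of each color in $C'$ are the numbers $\mu_r+M-r$ for a partition $\mu$,
and the three partitions have total size $a$. This has two consequences. First,
\begin{equation}
\label{eq-sea}
\text{each color of $C'$ carries all the labels } 0,1,\dots,M-a-1.
\end{equation}
Second, $u+v\leq 2(M-1)+a$, and so $n-u-v\geq M+d+2-2a>M$.

The terms of $\theta(u,v)$ with $jl=0$ add up to $(n-u-v)-u$.
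For the terms with $j,l\geq 1$ we may drop the bound on $j+l$, since $j+l>M$ implies $jl\geq M\geq L$.
All other nonzero terms have $j,l\leq -1$. Therefore:
\begin{equation}
\label{eq-theta}
\begin{split}
\theta(u,v)&\equiv n-2u-v+\sum_{j,l\geq 1}y^{jl}-\sum_{j=1}^v\sum_{l=1}^u y^{jl}\\
&=(n-2u-v)+\sum_{j>v}\frac{y^j}{1-y^j}+\sum_{j=1}^v\frac{y^j}{1-y^j}\,y^{ju}.
\end{split}
\end{equation}

\subsection{Proof of Proposition \ref{prop-B}}

We substitute the three terms of \eqref{eq-theta} into \eqref{eq-insert}.

\emph{The first term.}
Each point of $C'$ starts one arrow and ends one arrow, and the labels add up to $3\binom M2+a$.
With $n=3M+d-a$, this gives:
\begin{equation*}
\binom{n+2}{2}-\sum_{u\to v}(n-2u-v)
=\binom{n+2}{2}-3Mn+9\binom M2+3a
=\binom{d+2-a}{2}+3a.
\end{equation*}

\emph{The second term.}
For $j\leq M-a$, exactly $3j$ points of $C'$ have a label less than $j$, by \eqref{eq-sea}. Since $M-a\geq L$,
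\begin{equation*}
\sum_{u\to v}\ \sum_{j>v}\frac{y^j}{1-y^j}\equiv 3\sum_{j\geq 1}\frac{jy^j}{1-y^j}=3E.
\end{equation*}

\emph{The third term.}
We show that it contributes nothing.
Fix the labeling $x$ of $C'$, a point $p\in V_{i+1}$ with label $v$, and an integer $1\leq j\leq v$. It suffices to prove:
\begin{equation}
\label{eq-vanish}
\sum_\sigma\wt(x,\sigma)\,y^{ju}\equiv 0,\qquad\text{where } u=x_{\sigma^{-1}(p)}.
\end{equation}
Without the factor $y^{ju}$, this sum is a power of $q$ times the expanded product of three determinants,
and all its terms have order at least $0$.
Since $q^{uv}y^{ju}=q^{u(v-j)}$, the factor $y^{ju}$ changes only the determinant
$\det(q^{x_rx_s})_{r\in V_i,\,s\in V_{i+1}}$, where it lowers the column label $v$ to $v-j$.

If $v-j<M-a$, then two columns become equal by \eqref{eq-sea}, and the sum is zero.

Now let $v-j\geq M-a$.
By the rearrangement inequality, the highest power of $q$ in the expansion of the determinant
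comes from matching the row and column labels in increasing order.
In the sorted list of column labels, the first $M-a$ entries do not change.
None of the later entries increases, and at least one decreases.
These later entries are matched with row labels that are at least $M-a$.
So the highest power of $q$ drops by at least $M-a\geq L$, and every term of \eqref{eq-vanish} is divisible by $y^L$.

Thus the bracket in \eqref{eq-insert} may be replaced by $\binom{d+2-a}{2}+3a-3E=J_a(d)$,
which does not depend on $C'$. Summing over $C'$ gives
\begin{equation*}
S\equiv\sum_{a=0}^{k-1}y^{a(d+3-a)}J_a(d)\,Z_M(a).
\end{equation*}
This proves Proposition \ref{prop-B}, and completes the proof of Theorem \ref{thm-main}. \qed

\end{document}
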